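# Optimal Non-Adaptive Group Testing at a Prescribed Error Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the optimal number of tests in noiseless non-adaptive group testing depends on the target error probability $\delta$, a question left open by Bay, Price and Scarlett. With $n$ items and $k\to\infty$ defectives on average, it is asymptotic to $\min\{n,\max\{k\log_2\frac nk,\frac{k}{\ln 2}\log_2\frac k\delta\}\}$ whenever $\ln\frac1\delta=o(k)$, and polynomial-time decoding suffices. This covers every $\delta$ when $k=\omega(\sqrt n)$, and we show that the range cannot be extended in general. If the number of defectives is known exactly, the coefficient of $\log\frac1\delta$ is halved once $\delta<k/n$. We also find the optimal error probability over all designs up to a factor $1+o(1)$ in a broad range of parameters. This gives a Gumbel law in a window of $\Theta(k)$ tests, and a term of order $k\log\log k$ that is present below $k=\sqrt n$ and absent above it. At constant prevalence, only $O(1)$ tests can be saved over individual testing.

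## 1 Introduction

Group testing identifies a few defective items in a large population by testing pools of items. It originated in medical screening, and its theory and applications are surveyed in [2].

There are $n$ items and an unknown defective set $S\subseteq[n]$. A test is a set of items, and it is positive exactly when it meets $S$. A non-adaptive strategy fixes $T$ tests in advance, called the *design*, and maps their outcomes to an estimate $\widehat S$.

We use two priors. Under the *i.i.d. prior*, items are defective independently with probability $p\le\frac12$, and we put $k=np$ and $q=1-p$. Under the *combinatorial prior*, $S$ is uniform among the sets of size $k\le n/2$, and we put $p=k/n$. Throughout, $n\to\infty$ and $k\to\infty$.

Let $P^*_{\rm e}(T)$ be the least value of $\mathbb P[\widehat S\ne S]$ over all strategies with at most $T$ tests. Let $T_{\rm opt}(\delta)$ be the least $T$ with $P_{\rm e}^*(T)\le\delta$. The target $\delta$ may depend on $n$, and we write $\Lambda=\ln\frac1\delta$.

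## 2 Existing Results and Contributions

### 2.1 Main Existing and New Results

Building on Aldridge [1] and Coja-Oghlan et al. [5], Bay, Price and Scarlett [3] proved that, under both priors and for each fixed $\delta\in(0,1)$,
$$T_{\rm opt}(\delta)=(1+o(1))\min\Big\{n,\ \max\Big\{k\log_2\frac nk,\ \frac{k\log_2k}{\ln2}\Big\}\Big\}.\tag{2.1}$$
They identified the behavior for decaying $\delta$ as the main remaining problem. Our first result addresses it, and reduces to (2.1) when $\delta$ is fixed.

**Theorem 2.1.** *Suppose that $\delta$ is bounded away from one and $\Lambda=o(k)$. Then*
$$T_{\rm opt}(\delta)=(1+o(1))\min\Big\{n,\ \max\Big\{k\log_2\frac nk,\ \frac{kH}{\ln2}\Big\}\Big\},$$
*where*

- *(i) $H=\log_2\frac k\delta$ under the i.i.d. prior;*
- *(ii) $H=\min\{\log_2\frac k\delta,\ \frac12\log_2\frac{nk}\delta\}$ under the combinatorial prior.*

*For each fixed $\epsilon>0$, a polynomial-time decoder attains this number of tests within a factor $1+\epsilon$. If $k=\omega(\sqrt n)$, the hypothesis $\Lambda=o(k)$ can be dropped.*

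The two priors, which agree in (2.1), therefore separate at $\delta=k/n$. It is natural to guess that the formula holds for all $\delta$, but this is false.

**Proposition 2.1.** *Under the i.i.d. prior with $k=n^{\Omega(1)}$ and $\Lambda\ge k$,*
$$T_{\rm opt}(\delta)=\Theta\Big(\min\Big\{n,\ \frac{\Lambda^2}{\ln^2(e\Lambda/k)}\Big\}\Big).$$

In particular, if $n^{\Omega(1)}\le k=o(\sqrt n)$, the formula in Theorem 2.1(i) fails when $\Lambda$ is a large constant multiple of $k$.

A relative error $o(1)$ in $T$ can change the error probability by an unbounded factor. The next two theorems determine that probability itself.

**Theorem 2.2.** *Consider the i.i.d. prior with $k=n^{\Omega(1)}$, $T=O(k\log n)$ and $T=o(n)$. Put $L=T\ln 2/k$. Suppose that, for a fixed $\epsilon>0$ and a fixed integer $m\ge0$,*
$$L\ge(1+\epsilon)\ln\frac nk,\qquad n2^{-L}\le k^{m+1-\epsilon},\qquad n2^{-L}\ge k^{m+\epsilon}\ \text{ if } m\ge1 .$$
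*Let $\mu=k2^{-L}L^m/m!$. If $\mu=O(1)$, then*
$$P_{\rm e}^*(T)=(1+o(1))(1-e^{-\mu}),$$
*and this is attained with polynomial-time decoding.*

The first condition says that $T$ exceeds the counting bound $k\log_2\frac nk$ by a constant factor. For fixed $\delta$, the second term of the maximum in (2.1) dominates when $k=n^\theta$ with $\theta>\theta^*:=\frac{\ln2}{1+\ln 2}\approx0.409$. Theorem 2.2 then applies with $m=0$ for $\theta>\frac12$, and with $m=1$ for $\theta<\frac12$. Solving $1-e^{-\mu}=\delta$ gives the following.

**Corollary 2.1.** *Under the i.i.d. prior, let $k=n^{\theta+o(1)}$ with $\theta\in(\theta^*,1]\setminus\{\frac12\}$, and let $k=o(n/\log n)$. For fixed $\delta\in(0,1)$,*
$$T_{\rm opt}(\delta)=\frac k{\ln2}\Big(\log_2k+\mathbf 1\{\theta<\tfrac12\}\log_2\log_2k-\log_2\ln\frac1{1-\delta}+o(1)\Big).$$

**Dense regimes.** When individual testing is optimal to first order, (2.1) says only that $o(n)$ tests can be saved. To quantify the saving, define
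$$c(x)=-x\ln(1-q^{x-1}),\qquad \kappa=\max_{x=2,3,\dots}c(x).$$
As $p\to0$, we have $\kappa=(\ln2)^2/p+O(1)$.

**Theorem 2.3.** *Consider the i.i.d. prior, and let $d=n-T\ge1$.*

- *(i) Suppose that $p\to0$, $T=\Omega(n)$ and $d\ge p^{-11}$. Put $N^*=\min\{n,\kappa d\}$ and $\mu=N^*p\,e^{-\kappa(1-d/N^*)}$. Then $P_{\rm e}^*(T)=(1+o(1))(1-e^{-\mu})$, attained with polynomial-time decoding.*
- *(ii) If $p$ is fixed, then $q^d\le1-P_{\rm e}^*(T)\le e^{-c_pd}$, where $c_p>0$ depends only on $p$.*

For fixed $\delta$, it follows that $n-T_{\rm opt}(\delta)=O(1)$ at constant prevalence. When $1/\log n\ll p\ll1$, it follows that
$$n-T_{\rm opt}(\delta)=(1+o(1))\frac{e^{\kappa-1}}{(\ln2)^2}\ln\frac1{1-\delta}.$$

**Relation to earlier proofs.** The lower bounds start from the correlation inequality for disguised items in [1], a form of which appears in [13]. Passing to a denser instance and extracting independent disguised items are ideas of [5], used again in [3]. Such an extraction loses too much for Theorem 2.2. The main new ingredient is a stability argument (Proposition 3.1): a design that nearly attains the correlation inequality must have nearly uncorrelated failure events.

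The main upper bound uses the spatial coupling, weighted scores and clean-up stage of [5]. We simplify the design, add a final decoding stage, and analyze the error through expansion in the style of [15].

### 2.2 Further Existing Results

Union bounds for random designs give $T=O(k\log\frac n\delta)$, with the best constants coming from near-constant column weights [4, 10]. When $\Lambda\gg\log n$, Theorem 2.1(i) is close to what these bounds and [1] already suggest. The more delicate range is polynomially small $\delta$.

Finite-length converses based on counting appear in [9], and the regime $k=\Theta(n/\log n)$ is studied in [6]. Later work gives first-order results for one-sided errors [12] and explicit designs [16]. For zero-error recovery, the point at which disjunct matrices first beat individual testing was recently determined asymptotically [8]. I am not aware of earlier matching bounds, over all designs, of the precision in Theorems 2.2 and 2.3.

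## 3 Proofs of Algorithm-Independent Lower Bounds

The prior is i.i.d. except in Section 3.5. Besides the Chernoff, Hoeffding and McDiarmid inequalities, we use two facts about increasing events in a product space.

- **Harris's inequality** [7]. Any two such events are positively correlated, and so are their complements.
- **Janson's inequality for up-sets** [14, Theorem 1]. For such events $A_i$, we have $\mathbb P[\bigcap_iA_i^c]\le\exp(-\sum_i\mathbb P[A_i]+\Delta/2)$. Here $\Delta$ is the sum of $\mathbb P[A_i\cap A_{i'}]$ over ordered pairs $i\neq i'$ for which the two events are dependent.

### 3.1 Private tests and disguised items

A test is *private* for a defective $i$ if it contains $i$ and no other defective. For fixed $m$, let $A_i$ be the event that $i$ is defective and has at most $m$ private tests. Let $B_m=\bigcup_iA_i$. These events are increasing. If $B_m$ occurs after some items are deleted from the design, then it also occurs in the original design.

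**Lemma 3.1.** *Every strategy has error probability at least $\mathbb P[B_0]$, and at least $\mathbb P[B_m]-2p(T+1)^m$.*

*Proof.* Since $p\le\frac12$, it is optimal to output a smallest set consistent with the outcomes. Such a set is never in $B_0$, which proves the first claim.

For the second claim, we may assume that the decoder is deterministic. For each correctly decoded $S\in B_m$, choose $i\in S$ whose set $\mathcal P$ of private tests has size at most $m$. The pair $(S\setminus\{i\},\mathcal P)$ determines the outcomes, and hence determines $S$. There are at most $(T+1)^m$ choices of $\mathcal P$, and $S$ has at most $2p$ times the probability of $S\setminus\{i\}$. Summing proves the claim. ∎

Put $\lambda=-\ln q$. It is convenient to place an independent Poisson($\lambda$) number of *points* on each item, and to call an item defective if it carries a point.

A test $t\ni i$ is *covered for $i$* if $t\setminus\{i\}$ carries a point. This has probability $\phi_t=1-e^{-y_t}$, where $y_t=\lambda(|t|-1)$. Item $i$ is *disguised*, an event denoted by $D_i$, if all its tests are covered for it.

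Put $\Phi_i=\prod_{t\ni i}\phi_t$. If every test has at least two items, then, as in [1],
$$\mathbb P[D_i]\ge\Phi_i,\qquad \sum_i\ln\Phi_i=-\sum_tc(|t|)\ge-\kappa T.\tag{3.1}$$

We need some estimates for $c$. With $y=\lambda(x-1)\ge\lambda$, we have
$$\lambda c(x)=(1+\lambda/y)\psi(y),\qquad \psi(y)=-y\ln(1-e^{-y}).$$
As a function of $z=e^{-y}$, $\psi=\ln z\ln(1-z)$ has negative second derivative and tends to zero at both endpoints. Its maximum is $(\ln2)^2$, at $y=\ln 2$. Hence $\kappa\le1/p$ always, and the following hold as $p\to0$:

- **(K1)** $\kappa=(\ln2)^2/\lambda+\ln2+o(1)$, and $c(x)=\kappa-o(1)$ for $x=(\ln2)/p+O(1)$.
- **(K2)** If $\sqrt p\ll\alpha\le1$ and $|y-\ln2|\ge\alpha$, then $\kappa-c(x)=\Omega(\alpha^2\kappa)$.

Suppose that $T<n$. Repeatedly delete empty tests, and delete each singleton test together with its item. This leaves at least one item and does not increase $T/n$. Thus (3.1) gives Aldridge's bound
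$$\mathbb P[B_0]\ge pe^{-\kappa T/n}\ge pe^{-T/k}.\tag{3.2}$$

### 3.2 Reduction to bounded degrees

Call a design *$M$-bounded* if every item lies in at most $M$ tests and every test has between $2$ and $M^2$ items. Each $A_i$ then depends on at most $M^3$ items, and each item influences at most $M^3$ of these events.

We can therefore color the items with $M^6$ colors so that the events within a color class depend on disjoint sets of items. Applying (3.1) and Jensen's inequality, and taking the best class, gives
$$\mathbb P[B_0^c]\le\exp\big(-M^{-6}np\,e^{-\kappa T/n}\big).\tag{3.3}$$

**Lemma 3.2.** *Let $d=n-T$, let $0<r<d$, and let $M\ge1+2/p$ be an integer. After revealing the statuses of some items, one can form an $M$-bounded design with $T'$ tests on $N$ unrevealed items such that:*

- *(a) these items conditionally follow the i.i.d. prior, and $B_m$ in the new design implies $B_m$ in the original;*
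- *(b) with probability at least $1-e^{-pr/2}$,*
$$N\ge d-r,\qquad \frac{T'}N\le1-\frac{d-r}N+\frac1M .$$

*Proof.* While some item lies in at least $M$ tests, reveal its status and delete it. If it is defective, also delete its tests, since they cannot be private for any remaining item.

Let $X$ be the current number of items minus the current number of tests. At each step, $X$ falls by one with probability $q$, and otherwise rises by at least $M-1$. Since
$$qe^{p/2}+pe^{-p(M-1)/2}\le e^{-p/2}+p/e\le1,$$
the process $e^{-pX/2}$ is a supermartingale. It follows that $X\ge d-r$ at the end with probability at least $1-e^{-pr/2}$.

Next, repeatedly delete empty tests, and singleton tests together with their items. This does not decrease $X$. Finally, split each test $t$ with $|t|>M^2$ into $\lceil|t|/M^2\rceil$ nearly equal parts. There are at most $MN$ incidences, so this adds at most $N/M$ tests.

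None of these operations decreases the number of private tests of a surviving defective. This proves (a) and (b). ∎

### 3.3 A sharp bound for bounded designs

**Proposition 3.1.** *Fix $m\ge 0$. Let $L\to\infty$, $M\le L^{O(1)}$ and $L^{-O(1)}\le p\le O(1/L)$. Every $M$-bounded design with $\kappa T/n\le L\ln2$ satisfies*
$$\mathbb P[B_m^c]\le e^{-(1-o(1))\mu},\qquad\text{where }\mu=np\,2^{-L}L^m/m!.$$

*Proof.* Define $g_i\ge0$ by $\mathbb P[D_i]=e^{g_i}\Phi_i$. By Harris's inequality, every set $\mathcal A$ of tests containing $i$ satisfies
$$\prod_{t\in\mathcal A}\phi_t\le\mathbb P[\text{all of $\mathcal A$ is covered for } i]\le e^{g_i}\prod_{t\in\mathcal A}\phi_t.\tag{3.4}$$
The upper bound follows by adjoining the other tests of $i$.

**Step 1: We may assume that (3.1) is nearly tight.** Put $K=L^{m+2}M^6$, and call $i$ *heavy* if $\mathbb P[D_i]>K2^{-L}$. If there are at least $n/L^2$ heavy items, some color class contains at least $n/(L^2M^6)$ of them. Then $\mathbb P[B_m^c]\le\mathbb P[B_0^c]\le e^{-\mu}$, and we are done.

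Otherwise, $\sum_i\ln\mathbb P[D_i]\le-nL\ln2+O(n\ln L)$. Comparing with (3.1) gives
$$\sum_ig_i+\sum_t\big(\kappa-c(|t|)\big)=O(n\ln L).\tag{3.5}$$
Call $t$ *regular* if $|y_t-\ln2|\le L^{-1/4}$. By (K2) and (3.5), the sum of $c(|t|)$ over irregular tests is $O(nL^{1/2}\ln L)$.

**Step 2: Overlaps force a gain in Harris's inequality.** Let $\mathcal C_i$ be the set of regular tests containing $i$. For $j\ne i$, let $\nu_{ij}$ be the number of these tests that contain $j$. Define
$$R_i=\{j:\nu_{ij}\ge2\},\qquad\chi_i=\lambda\sum_{t\in\mathcal C_i}|t\cap R_i|\ \ge\ 2\lambda|R_i|.$$
We claim that
$$\chi_i=O(g_i).\tag{3.6}$$

Fix a small absolute constant $\gamma>0$. Obtain $Z$ by keeping each point on $R_i$ independently with probability $\gamma$, and put $z_t=\gamma\lambda|t\cap R_i|$. Given $Z$, Harris's inequality shows that all of $\mathcal C_i$ is covered with probability at least
$$f(Z)=\prod_{t\in\mathcal C_i\text{ missed by }Z}\big(1-e^{-(y_t-z_t)}\big).$$

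Let $P$ be the law of $Z$, and let $Q$ be the Poisson law with four times its intensity. Their relative entropy is
$$D(Q\|P)=(4\ln4-3)\gamma\lambda|R_i|\le(4\ln2-\tfrac32)\sum_tz_t.$$
Jensen's inequality gives $\ln\mathbb E_Pf\ge\mathbb E_Q\ln f-D(Q\|P)$. Combining this with (3.4),
$$g_i\ge\sum_{t\in\mathcal C_i}\Big[e^{-4z_t}\ln\big(1-e^{-(y_t-z_t)}\big)-\ln(1-e^{-y_t})-(4\ln2-\tfrac32)z_t\Big].$$
The bracket vanishes at $z_t=0$. Its derivative in $z_t$ equals $\frac12$ at $(y_t,z_t)=(\ln2,0)$. Since $z_t\le\gamma$, the bracket is at least $z_t/4$ for small $\gamma$ and large $L$. Thus $g_i\ge\gamma\chi_i/4$, proving (3.6).

Call a regular test $t$ *crowded* if $\lambda|t\cap t'|>\frac1{10}$ for some other regular test $t'$. Such a test contributes at least $\frac1{20}$ to $\chi_i$ for each of the more than $\frac1{10\lambda}$ items $i\in t\cap t'$. By (3.5) and (3.6), there are $O(\lambda n\ln L)$ crowded tests.

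Call a test *flawed* if it is irregular or crowded. We have shown that
$$\sum_i\ \sum_{\text{flawed }t\ni i}(-\ln\phi_t)=\sum_{\text{flawed }t}c(|t|)=O(nL^{1/2}\ln L).\tag{3.7}$$

**Step 3: Good items.** Let $I$ be the set of non-heavy items whose inner sum in (3.7) is at most $L^{3/4}$. There are $O(nL^{-1/4}\ln L)$ other non-heavy items, and each has $-\ln\Phi_i\ge L\ln2-\ln K$. There are fewer than $n/L^2$ heavy items. Subtracting the contributions of the items outside $I$ in (3.1), we obtain
$$\sum_{i\in I}(-\ln\Phi_i)\le|I|L\ln2+o(n).$$
Jensen's inequality now gives $\sum_{i\in I}\Phi_i\ge(1-o(1))n2^{-L}$. Call $i\in I$ *good* if $\Phi_i\ge2^{-L}/L$. Then
$$\sum_{i\text{ good}}\Phi_i\ge(1-o(1))n2^{-L}.\tag{3.8}$$

Every good item has the following properties.

- Both $g_i$ and $\chi_i$ are $O(\ln L)$, because $i$ is not heavy and (3.6) holds.
- We have $\max_j\nu_{ij}=O(\ln L)$. Indeed, conditioning on $j$ being defective gives $\mathbb P[D_i]\ge p\,\Phi_i\,1.9^{\nu_{ij}}$.
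- The numbers of its regular tests and of its unflawed tests are both $L+O(L^{3/4})$. This is because $-\ln\Phi_i=L\ln2+O(\ln L)$, and each regular test contributes $\ln2+O(L^{-1/4})$.
- The set $\mathcal C_i'=\{t\in\mathcal C_i:\lambda|t\cap R_i|\le L^{-1/2}\}$ also has size $L+O(L^{3/4})$.

**Step 4: First moment.** Let $i$ be good, and let $\mathcal B\subseteq\mathcal C_i'$ have size $m$. All tests of $\mathcal B$ are uncovered with probability at least
$$\prod_{t\in\mathcal B}e^{-y_t}=(1+o(1))\prod_{t\in\mathcal B}\phi_t.$$
Conditioning on this event removes total intensity at most $mL^{-1/2}\max_j\nu_{ij}=o(1)$ from the other tests of $\mathcal C_i$. By Harris's inequality, $\mathcal B$ is exactly the set of uncovered regular tests with probability at least $(1-o(1))\prod_{t\in\mathcal C_i}\phi_t$.

Summing over $\mathcal B$ gives a lower bound for the increasing event that at most $m$ regular tests are uncovered. Another application of Harris's inequality accounts for the irregular tests, and gives
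$$\mathbb P[A_i]\ge(1-o(1))\,p\,\Phi_iL^m/m!.$$
By (3.8), $\sum_{i\text{ good}}\mathbb P[A_i]\ge(1-o(1))\mu$.

**Step 5: Pairs.** We show that distinct good items $i,i'$ satisfy
$$\mathbb P[A_i\cap A_{i'}]\le p\,2^{-L-L^{0.9}+O(L^{3/4})}.\tag{3.9}$$

Let $\mathcal A'$ be the set of unflawed tests containing $i'$ but not $i$. Let $\mathcal E'$ be the event that all but at most $m$ of them are covered for $i'$.

Let $\mathcal A$ be obtained from $\mathcal C_i'$ by removing the tests containing $i'$ and at most $m$ other tests. Let $\mathcal E$ be the event that all of $\mathcal A$ is covered for $i$.

The event $A_i\cap A_{i'}$ implies $\{i\in S\}\cap\mathcal E\cap\mathcal E'$ for one of $L^{O(1)}$ choices of $\mathcal A$. Neither $\mathcal E$ nor $\mathcal E'$ depends on the points on $i$ or $i'$, so we ignore those points. Both $\mathcal A$ and $\mathcal A'$ have size $L+O(L^{3/4})$. By (3.4),
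$$\mathbb P[\mathcal E]\le2^{-L+O(L^{3/4})}.$$
It therefore suffices to prove $\mathbb P[\mathcal E'\mid\mathcal E]\le L^{O(1)}2^{-L^{0.9}}$.

*Few points fall on $R_i$.* Now let $Z$ consist of all points on $R_i$. The sets $t^\circ=t\setminus(R_i\cup\{i\})$, for $t\in\mathcal A$, are disjoint and satisfy $\lambda|t^\circ|=\ln2+o(1)$. Put
$$\pi_t=1-e^{-\lambda|t^\circ|},\qquad\Pi=\prod_{t\in\mathcal A}\pi_t,\qquad w(Z)=\prod_{t\in\mathcal A\text{ hit by }Z}\pi_t^{-1}.$$
Then $\mathbb P[\mathcal E\mid Z]=\Pi\,w(Z)$. Since $\Pi\ge e^{-O(\chi_i)}\prod_{t\in\mathcal A}\phi_t$, (3.4) gives $\mathbb Ew(Z)\le L^{O(1)}$.

The function $w$ satisfies $w(Z_1+Z_2)\le w(Z_1)w(Z_2)$. For independent copies $Z_1,Z_2$ of $Z$, the Poisson change-of-intensity formula gives
$$\mathbb E\big[2^{|Z|}w(Z)\big]=e^{\mathbb E|Z|}\,\mathbb Ew(Z_1+Z_2)\le e^{\chi_i}\big(\mathbb Ew(Z)\big)^2\le L^{O(1)}.$$
As $\Pi\le\mathbb P[\mathcal E]$, we conclude that
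$$\mathbb P\big[|Z|>L^{0.9}\mid\mathcal E\big]\le L^{O(1)}2^{-L^{0.9}}.$$

*The other points rarely cover $\mathcal A'$.* Fix $Z$ with $|Z|\le L^{0.9}$. It hits $O(L^{0.9}\ln L)=o(L)$ tests of $\mathcal A'$.

Given $Z$ and $\mathcal E$, the other points form a Poisson process conditioned to be nonempty on some of the disjoint sets $t^\circ$. A Poisson variable conditioned to be positive is stochastically dominated by one plus an unconditioned copy. These points are thus dominated by a fresh process $Y$ of intensity $\lambda$ on all items, together with one independent uniform point $v_t\in t^\circ$ for each $t\in\mathcal A$.

Fix $t'\in\mathcal A'$. Since $t'$ is not crowded, each ratio $|t^\circ\cap t'|/|t^\circ|$ is below $\frac12$. Since the sets $t^\circ$ are disjoint, these ratios sum to at most $1+o(1)$. Using $1-x\ge4^{-x}$ on $[0,\frac12]$, all the points $v_t$ miss $t'$ with probability at least $\frac15$.

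Each $v_t$ hits $O(\ln L)$ tests of $\mathcal A'$. By McDiarmid's inequality, at least $L/6$ of these tests are missed by $Z$ and all the $v_t$, except with probability $e^{-\Omega(L/\ln^2L)}$. By (3.4) applied to $i'$, the process $Y$ covers all but $m$ of those tests with probability $e^{-\Omega(L)}$. Hence
$$\mathbb P[\mathcal E'\mid\mathcal E,Z]\le e^{-\Omega(L/\ln^2L)},$$
which completes the proof of (3.9).

Finally, apply Janson's inequality to the good items. Each event is dependent with at most $M^6$ others, so (3.9) gives $\Delta=o(\mu)$. Together with Step 4, this proves the proposition. ∎

### 3.4 Proofs of the lower bounds under the i.i.d. prior

**Lemma 3.3.** *Let $L=T\ln2/k\to\infty$, $L=o(k)$, and $T\le(1-\epsilon)n$ for a fixed $\epsilon>0$.*

- *(a) $\mathbb P[B_0]\ge2^{-o(L)}\min\{1,k2^{-L}\}$.*
- *(b) If also $T=o(n)$ and $L^4=o(k)$, then $\mathbb P[B_m]\ge(1-o(1))(1-e^{-\mu})$, where $\mu=k2^{-L}L^m/m!$.*

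*Proof.* We have $p=O(1/L)$. We first arrange that $p\ge L^{-3}$.

If $p<L^{-3}$, generate $S$ by keeping each item with probability $pL^3$, and then making each kept item defective with probability $L^{-3}$. With probability $1-o(1)$, at least $(1-L^{-2})kL^3$ items are kept. Restrict the design to that many kept items. This changes $k$ by a factor $1-O(L^{-2})$ and $L$ by $o(1)$, and makes $T/n=O(L^{-2})$.

Now apply Lemma 3.2 with $M=\lceil L^4\rceil$. On the event in part (b) of that lemma, $N\ge n-T-r$. Using $N\le n$ and (K1), we also have
$$\frac{\kappa T'}N\le\frac{\kappa(T+r)}n+\frac\kappa M=L\ln2+O\Big(\frac Tn+\frac rk\Big)+o(1).$$

For (a), take $r=1$. The event has probability at least $p/4\ge L^{-O(1)}$, and (3.3) gives the claim. For (b), take $r=L^4$. The event has probability $1-o(1)$, and Proposition 3.1 applies with $L+o(1)$ in place of $L$. ∎

**Theorem 2.1(i).** We may pass to subsequences. The term $k\log_2\frac nk$ is supplied by (2.1). The entire lower bound also follows from (2.1) if $\Lambda=o(\log n)$ or $p=\Theta(1)$.

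We may therefore assume that $p\to0$ and $\Lambda=\Omega(\log n)$, so that $H=\Theta(\Lambda)$. Take
$$T=\big\lfloor(1-\epsilon)\min\{n,kH/\ln2\}\big\rfloor.\tag{3.10}$$
Then $L\to\infty$ and $L\le(1-\epsilon)H=o(k)$. Lemmas 3.1 and 3.3(a) give
$$P_{\rm e}^*(T)\ge2^{-o(\Lambda)}\min\{1,\delta2^{\epsilon H}\}>\delta.$$

If $k=\omega(\sqrt n)$, then $\Lambda=n/k$ is in the permitted range, and the formula already equals $n$ there. Monotonicity handles all smaller $\delta$. This last argument applies to both priors. ∎

**Theorem 2.2.** Combine Lemmas 3.1 and 3.3(b). For $m\ge1$, the assumption $n2^{-L}\ge k^{m+\epsilon}$ gives
$$2p(T+1)^m=O(k^{m+1}L^m/n)=O(k^{-\epsilon}\mu).$$
This is negligible compared with $1-e^{-\mu}$, since $\mu=O(1)$. ∎

**Theorem 2.3.** For (i), the function $N\mapsto Npe^{-\kappa(1-d/N)}$ on $(0,n]$ has minimum $\mu$, attained at $N^*$. Apply Lemma 3.2 with $M=r=\lceil p^{-2}\rceil$. With probability $1-o(1)$, we have $N\ge d-r$ and
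$$\kappa T'/N\le\kappa(1-d/N)+o(1).$$

Apply Proposition 3.1 with $m=0$ and $L=\max\{\kappa T'/(N\ln2),\,p^{-1/2}\}$. If the first term is larger, then $Np2^{-L}\ge(1-o(1))\mu$. If the second is larger, then $Np2^{-L}\ge dp\,e^{-o(\kappa)}\ge\mu$, because $T=\Omega(n)$ implies $\mu\le dp\,e^{-\Omega(\kappa)}$. Lemma 3.1 completes the proof.

For (ii), use Lemma 3.2 with $M=\lceil1+2/p\rceil$ and $r=d/2$. Then (3.3), with $T'\le2N$, gives
$$\mathbb P[B_0]\ge(1-e^{-pd/4})(1-e^{-c'd})$$
for some $c'=c'(p)>0$. For a suitable $c_p>0$, this is at least $1-e^{-c_pd}$ for all $d\ge1$. ∎

**Proposition 2.1.** Put $J=\Lambda/\ln(e\Lambda/k)$, and suppose that $T<n$ tests achieve error $\delta$. By (3.2), $T\ge k(\Lambda-\ln n)\ge k^2/2$. Hence $k':=\max\{k,\sqrt T\}\le\sqrt{2T}$.

Under prevalence $k'/n$, (3.2) gives $B_0$ probability at least $e^{-2k'}$. The event $|S|\ge8k'$ has probability at most $(e/8)^{8k'}$. So $B_0\cap\{|S|<8k'\}$ has probability at least $e^{-3k'}$.

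Returning to prevalence $p$ multiplies the probability of each such set by at least $(k/k')^{8k'}$. Therefore $\Lambda\le8k'\ln(ek'/k)$. This forces $k'\ge J/9$, and so $T\ge J^2/162$. ∎

### 3.5 Proof of the lower bound under the combinatorial prior

Make the same reductions as for part (i), and take $T$ as in (3.10), with $H$ as in part (ii). Fix $\gamma>0$, small in terms of $\epsilon$ and the constants in $H=\Theta(\Lambda)$.

Let $V$ contain each item independently with probability $1-\gamma$. Let $S_0$ contain each item of $V$ independently with probability $(1-\gamma)k/n$. Then $S_0$ is i.i.d. with prevalence $p_0=(1-\gamma)^2k/n$.

Except with probability $e^{-\Omega(k)}$, we have $|V|\ge(1-2\gamma)n$ and $|S_0|\le k$. By Lemma 3.3(a), both unconditionally and given any such $V$, the event $B_0$ for $S_0$ has probability at least
$$a:=2^{-4\gamma L}\min\{1,k2^{-L}\}.$$

Let $G$ be the event that some item outside $S_0$ is disguised, and let $F=B_0\cap G$. If $S_0\in B_0\setminus F$, remove one disguised defective $i$. The outcomes do not change, and $i$ becomes the unique disguised non-defective. This maps $B_0\setminus F$ injectively into $G$, so
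$$a\le\mathbb P[F]+2p_0\mathbb P[G].\tag{3.11}$$

Let $G'$ be the event that some item outside $V$ is disguised. Given $S_0$, each non-defective lies outside $V$ with probability at least $\gamma$. Thus $\mathbb P[G']\ge\gamma\mathbb P[G]$. Given $V$, both $G'$ and $B_0$ are increasing, so Harris's inequality gives
$$\mathbb P[F]\ge a\big(\gamma\mathbb P[G]-e^{-\Omega(k)}\big).\tag{3.12}$$

By (3.11), either $\mathbb P[F]\ge a/2$ or $\mathbb P[G]\ge an/(4k)$. Combining this with (3.12),
$$\mathbb P[F]\ge\Omega\big(2^{-8\gamma L}\min\{1,\ k2^{-L},\ nk4^{-L}\}\big)-e^{-\Omega(k)}.$$
The minimum is at least $\min\{1,\delta2^{\epsilon H}\}$. Since $\Lambda=o(k)$, it follows that $\mathbb P[F]/\delta\to\infty$.

When $|S_0|\le k$, add uniformly random items to $S_0$ to obtain a uniform $k$-set $S$. A chosen disguised non-defective stays outside $S$ with probability at least $\frac12$. In that case, exchanging it with a disguised defective gives another $k$-set with the same outcomes.

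Any decoder errs on at least half of the sets that share their outcomes with another set. Hence
$$P_{\rm e}^*(T)\ge\tfrac14\big(\mathbb P[F]-e^{-\Omega(k)}\big)>\delta.\qquad∎$$

## 4 Conclusion

We have determined the optimal number of non-adaptive tests to first order for $\ln\frac1\delta=o(k)$, under both priors and at every sparsity with $k\to\infty$. Under the i.i.d. prior, we have also determined the optimal error probability up to a factor $1+o(1)$ in the ranges of Theorems 2.2 and 2.3(i).

Some questions remain open. For $k=O(\sqrt n)$ and $\ln\frac1\delta=\Omega(k)$, we obtain only the order of $T_{\rm opt}$, and only under the i.i.d. prior with $k=n^{\Omega(1)}$. We also do not determine second-order terms where the counting bound dominates, or at boundaries between values of $m$, such as $\theta=\frac12$ for fixed $\delta$.

## Appendix A: Proofs of Algorithmic Upper Bounds

An item is *possibly defective* (PD) if all its tests are positive.

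### A.1 The design and the decoder

Fix $\epsilon>0$, and choose $\xi>0$ with $(1-5\xi)(1+\epsilon/2)\ge1$. For an integer $s$, put $w_j=-\ln(1-2^{-j/s})$ for $1\le j\le s$. As $s\to\infty$,
$$\frac1s\sum_{j=1}^s2^{-(s-j)/s}w_j\ \to\ \int_0^12^{z-1}\ln\frac1{1-2^{-z}}\,dz=\frac1{2\ln 2}\int_1^2\ln\frac u{u-1}\,du=1.$$
Fix $s$ so that the sum on the left is at least $1-\xi/2$. Let $\beta>0$ be a small constant, to be chosen later, and put $\gamma=\min\{\beta/4,\xi/w_1\}$.

**Test design.** Split the items into nearly equal compartments $V_1,\dots,V_\ell$. There are $\ell+s-1$ groups of tests. Each group has $h$ layers, and each layer has $b$ tests. An item in $V_a$ joins one independent uniform test from each layer of the groups $a,\dots,a+s-1$. It thus lies in $L=sh$ tests.

Put $k_0=k/\ell$. The parameters, including a tolerance $\zeta$, will satisfy
$$\ell\to\infty,\quad\zeta\to0,\quad\zeta^2k_0\to\infty,\quad b=(1+o(1))\frac{sk_0}{\ln2},\quad L\ge\max\Big\{\Big(1+\frac\epsilon2\Big)\ln\frac nk,\ \ln k\Big\}.$$
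The number of tests is then $(1+o(1))kL/\ln2$, and $n\le e^{2L}$.

Call $S$ *balanced* if $|S\cap V_a|\le(1+\zeta)k_0$ for every $a$. Under either prior, this fails with probability at most $\ell e^{-\Omega(\zeta^2k_0)}$. Put $\rho=(1-1/b)^{(1+\zeta)k_0}$, so that $\rho^s\to\frac12$.

**Decoding algorithm.** Start with $\widehat S=\emptyset$.

1. Process $a=1,\dots,\ell$ in order. For $i\in V_a$, give weight $w_j$ to each of its tests in group $a+j-1$ that contains no item of $\widehat S$ from an earlier compartment. Let $\widehat\sigma_i$ be the total weight. Add $i$ to $\widehat S$ if it is PD and $\widehat\sigma_i\ge(1-2\xi)L$.
2. Repeat the following $\lceil\log_2k\rceil+1$ times. Replace $\widehat S$ by the set of PD items having at least $\beta L/2$ tests that contain no other member of $\widehat S$.
3. Simultaneously add all PD items having more than $m$ tests that contain no member of $\widehat S$.

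This runs in polynomial time.

### A.2 Analysis

For a set $E$ of items, put $\|E\|=\max_a|E\cap V_a|$. Let $\Gamma(E)$ be the set of items $i$ having at least $\gamma L$ tests that meet $E\setminus\{i\}$.

**Lemma A.1.** *There is a constant $\eta>0$ such that, with probability $1-o(1)$, the design satisfies $\|\Gamma(E)\|\le\|E\|/2$ for all $E$ with $\|E\|\le\eta k_0$.*

*Proof.* Put $\gamma'=\gamma/(9s)$, and choose $\eta$ with $(2\eta)^{\gamma'}\le e^{-4}$. Expose in order the test choices of a set $U$ of $u\le2s\eta k_0$ items. Each choice repeats an earlier test with probability at most $u/b\le2\eta$.

The probability that some such $U$ has more than $\gamma'L|U|$ repeats is therefore at most
$$\sum_{u\ge1}\big(n2^L(2\eta)^{\gamma'L}\big)^u\le\sum_{u\ge1}e^{-Lu}=o(1).$$
Assume that no such $U$ exists.

Suppose that $|\Gamma(E)\cap V_a|>\|E\|/2$. Choose $U'\subseteq\Gamma(E)\cap V_a$ with $\|E\|/2<|U'|\le\|E\|$. Let $U$ consist of $U'$ and the items of $E$ in compartments within distance $s-1$ of $a$. Then $|U|\le2s\|E\|\le4s|U'|$.

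At least $\gamma L|U'|$ incidences of $U$ lie in tests containing two or more members of $U$. At least half of these incidences are repeats. This gives at least $\gamma L|U|/(8s)$ repeats, a contradiction. ∎

Define $\sigma_i$ as $\widehat\sigma_i$, but using the true set $S$ in place of $\widehat S$. Let $E_0$ consist of the defectives with $\sigma_i<(1-\xi)L$ and the PD non-defectives with $\sigma_i>(1-3\xi)L$.

**Lemma A.2.** *For each balanced $S$, the following hold except with probability $O(\ell e^{-k_0})$:*

- *(a) in every group, the fraction of positive tests is at most $\frac12+o(1)$;*
- *(b) $\|E_0\|\le\eta k_0/2$.*

*Proof.* Fix $a$ and $j$. In group $a+j-1$, let $u_j$ be the fraction of tests containing no defective from a compartment before $V_a$. Let $v_j$ be the fraction that have this property and are positive.

The group involves at most $s-j$ earlier compartments and at most $j$ others. Hence
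$$\mathbb Eu_j\ge\rho^{s-j},\qquad\mathbb Ev_j\le(1-\rho^j)\,\mathbb Eu_j.$$
The expected fraction of positive tests in a group is at most $1-\rho^s$.

Each of these fractions depends on $O(k_0h)$ independent choices, and one choice changes it by at most $1/(bh)$. By McDiarmid's inequality, all of them are within $h^{-1/4}=o(1)$ of their means, except with probability $O(\ell e^{-k_0})$. This proves (a).

Condition on choices of the earlier defectives for which the $u_j$ satisfy these estimates. The scores of the defectives in $V_a$ are then independent. Each is a sum of $L$ independent bounded terms with mean at least $(1-\xi/2-o(1))L$. Each defective therefore belongs to $E_0$ with probability $e^{-\Omega(L)}$.

Next, condition on choices of all the defectives for which the estimates hold. For a non-defective $i\in V_a$, the arithmetic–geometric mean inequality over the layers of each group gives
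$$\mathbb E\big[e^{\sigma_i}\mathbf 1\{i\text{ is PD}\}\big]\le\prod_{j=1}^s(1-u_j+v_je^{w_j})^h\le e^{o(L)}.$$
Thus the non-defectives belong to $E_0$ independently, each with probability at most $e^{-(1-4\xi)L}\le(k/n)e^{-\xi L}$.

Both contributions to $|E_0\cap V_a|$ are conditionally sums of independent indicators with mean $o(k_0)$. Each exceeds $\eta k_0/4$ with probability at most $e^{-k_0}$. A union bound over $a$ proves (b). ∎

Call a defective *weak* if it has fewer than $\beta L$ private tests. Let $W$ be the set of weak defectives, and consider the condition

**(Z)** No PD non-defective has more than $m$ tests meeting $W$.

**Lemma A.3.** *Suppose that the conclusions of Lemmas A.1 and A.2(b) hold, that (Z) holds, and that $B_m$ does not occur. Then the decoder outputs $S$.*

*Proof.* Write $E=\widehat S\triangle S$. An item outside $E_0$ is misclassified in Stage 1 only if $|\widehat\sigma_i-\sigma_i|\ge\xi L$. At least $\xi L/w_1\ge\gamma L$ of its tests must then contain an error from an earlier compartment. Induction on $a$, using Lemma A.1, gives $\|E\|\le\eta k_0$ after Stage 1.

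Consider one round of Stage 2, which changes $E$ to $E'$.

- If a defective outside $W$ is rejected, more than $\beta L/2$ of its private tests contain a false positive. Every false positive lies in $E\setminus W$.
- If a non-defective is accepted, at least $\beta L/2$ of its tests contain a defective missing from $\widehat S$. By (Z), at least $\beta L/2-m\ge\gamma L$ of these tests meet $E\setminus W$ in a defective.

Therefore $E'\setminus W\subseteq\Gamma(E\setminus W)$, and $\|E\setminus W\|$ at least halves in each round. After Stage 2, we have $S\setminus W\subseteq\widehat S\subseteq S$.

Stage 3 adds every missing defective, because each has more than $m$ private tests. By (Z), it adds no non-defective. ∎

Given a balanced $S$, the number of private tests of a defective stochastically dominates $\mathrm{Bin}(L,\rho^s)$. For any fixed $\alpha>0$, we can therefore choose $\beta$ so that
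$$\mathbb E\big[|W|\ \big|\ S\big]\le k2^{-(1-\alpha)L}.\tag{A.1}$$

### A.3 Proof of the upper bound for Theorem 2.1

Let $L$ be the least multiple of $s$ exceeding $(1+\epsilon)\max\{\ln\frac nk,H\}$, and put $b=\lceil sk_0/\ln2\rceil$. If the design would use more than $n$ tests, test individually instead. Take $m=0$, and choose $\alpha$ with $(1-\alpha)(1+\epsilon)\ge1+\epsilon/2$.

Since $\Lambda=o(k)$, we can let $\ell\to\infty$ and $\zeta\to0$ slowly enough that $\ell e^{-\Omega(\zeta^2k_0)}=o(\delta)$. Apart from the expansion property and events of probability $o(\delta)$, Lemma A.3 shows that an error requires $W\ne\emptyset$.

Under the i.i.d. prior, (A.1) bounds the probability of this event by $k2^{-(1+\epsilon/2)H}=o(\delta)$.

Under the combinatorial prior, first check whether exactly $k$ items are PD, and output them if so. An error now also requires a PD non-defective. Given choices of the defectives satisfying Lemma A.2(a), such an item exists with probability at most $n(\frac12+o(1))^L$. Since $W$ is determined by those choices, the relevant probability is at most
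$$k2^{-(1-\alpha)L}\min\{1,\ n2^{-(1-\alpha)L}\}=o(\delta).$$

In both cases, conditioning the design on the conclusion of Lemma A.1 increases these bounds by at most a factor $1+o(1)$. Some fixed design therefore has error at most $\delta$. Since $\epsilon$ is arbitrary, the theorem follows. ∎

### A.4 Proof of the upper bound for Theorem 2.2

Write $L_0=T\ln2/k$, and let $L$ be a multiple of $s$ nearest to $L_0$. Take
$$\ell=L^2,\qquad\zeta=L^{-2},\qquad b=\Big\lfloor\frac T{(\ell+s-1)h}\Big\rfloor.$$
The standing conditions hold, since $\mu=O(1)$ implies $L_0\ge\log_2k-O(1)$. The failures of balance and of Lemma A.2 have probability $n^{-\omega(1)}$, whereas $\mu\ge n^{-O(1)}$.

We have $\rho^s=e^{-y}$, where $y=(L/L_0)(\ln2)(1+O(L^{-2}))$. In particular, $\psi(y)=(\ln2)^2-O(L^{-2})$, and so
$$(1-\rho^s)^L=e^{-L\psi(y)/y}=(1+o(1))2^{-L_0}.$$
It follows that $\mathbb P[\mathrm{Bin}(L,\rho^s)\le m]=(1+o(1))2^{-L_0}L_0^m/m!$. Averaged over the design, we thus have
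$$\sum_i\mathbb P[A_i]\le(1+o(1))\mu.\tag{A.2}$$

We next bound the failure probability of (Z). Since $L=O(\log k)$, (A.1) lets us choose $\beta$ so that $\mathbb E[|W|\mid S]\le\mu k^{\alpha'}$ for balanced $S$, where $\alpha'>0$ is any prescribed constant. Up to a negligible term, $W$ is nonempty with probability at most $\mu k^{\alpha'}$, and $|W|>k^{2\alpha'}$ has probability $o(\mu)$.

Condition on choices of the defectives for which $1\le|W|\le k^{2\alpha'}$ and Lemma A.2(a) holds. Take a union bound over the non-defectives and over $m+1$ of their layers. The conditional probability that (Z) fails is at most
$$nL^{m+1}\Big(\frac{|W|}b\Big)^{m+1}\big(\tfrac12+o(1)\big)^{L-m-1}\le k^{-\epsilon+2\alpha'(m+1)+o(1)}.$$
For small $\alpha'$, condition (Z) therefore fails with overall probability $o(\mu)$.

By Markov's inequality, a $1-o(1)$ fraction of designs satisfy the conclusion of Lemma A.1 and have probability $o(\mu)$ of violating Lemma A.2(b) or (Z). One of these designs also satisfies (A.2). For that design, Harris's inequality and $\mathbb P[A_i]\le p=o(1)$ give
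$$\mathbb P[B_m^c]\ge\prod_i(1-\mathbb P[A_i])\ge e^{-(1+o(1))\mu}.$$
Lemma A.3 completes the proof. ∎

### A.5 Proof of the upper bound for Theorem 2.3

For (ii), test $T$ items individually and declare the others non-defective. This succeeds with probability $q^d$.

For (i), put $N=\lfloor N^*\rfloor$ and $\tau=1-d/N-p^2$, so that $\tau=\Omega(1)$. Test $n-N$ items individually.

Let $L=\lceil\tau(\ln2)/p\rceil$, and choose an integer $x$ with $L/(x+1)\le\tau<L/x$. Then $x=(\ln2)/p+O(1)$. We can choose $x_1,\dots,x_L\in\{x,x+1\}$ such that
$$\tau-O(p^2)\le\sum_l\frac1{x_l}\le\tau.$$
Independently for each $l$, partition the remaining $N$ items at random into $\lceil N/x_l\rceil$ tests of size at most $x_l$.

The item–test graph has $O((Lx)^4)=O(p^{-8})$ cycles of length at most eight in expectation. Fix a realization meeting this bound. Remove one item from each such cycle and test it individually. The total number of tests is at most
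$$n-d-p^2N+O(p^{-8})\le T,$$
and the remaining graph has girth at least ten.

Use the Definite Defectives rule [2, 10]: declare an item defective if it is the only PD item in some test. This has no false positives. By (K1),
$$\Phi:=\prod_l(1-q^{x_l-1})=e^{-\kappa\tau+o(1)}=e^{-\Omega(1/p)},\qquad Np\Phi=(1+o(1))\mu.$$

Suppose that $i$ is defective. Its test in layer $l$ contains another PD item only if it contains another defective, or an item all of whose other tests are covered. This event has probability at most $1-q^{x_l-1}+O(x\Phi)$. By the girth condition, these events are independent for different $l$.

The probability that $i$ is defective and missed is therefore at most
$$p\Phi(1+O(x\Phi))^L=(1+o(1))p\Phi.$$
These failure events are increasing. Harris's inequality gives success probability at least $e^{-(1+o(1))\mu}$. ∎

### A.6 Proof of the upper bound for Proposition 2.1

Put $J=\Lambda/\ln(e\Lambda/k)\ge k$. The inequality $(1+\ln u)^2\le eu$ for $u\ge1$ gives $\ln(e\Lambda/k)\le2\ln(eJ/k)$. Hence
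$$\mathbb P[|S|\ge8J]\le\Big(\frac{ek}{8J}\Big)^{8J}\le e^{-\Lambda}=\delta.$$
The Kautz–Singleton construction [11] identifies every set of at most $8J$ defectives with $O(J^2\log_J^2n)$ tests. This is $O(J^2)$ because $J\ge n^{\Omega(1)}$. Use that construction or individual testing, whichever is smaller. ∎
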